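\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{theo*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\renewcommand{\thetheo}{\Roman{theo}}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Lie}{\mathcal L}
\newcommand{\x}{\boldsymbol x}
\newcommand{\y}{\boldsymbol y}
\newcommand{\yb}{\bar{\boldsymbol y}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\sep}{\begin{center} - - - \end{center}}

\title{A Short Proof of the Local Uniformization of Foliations\\ along Rational Archimedean Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

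Our purpose is to give a short proof of the following result of Fern\'andez-Duque \cite{FD}.

\begin{theo}\label{th:I}
Let $K$ be a function field over a field $k$ of characteristic zero, and let $\nu$ be a $k$-rational archimedean valuation of $K/k$. Every rational codimension one foliation of $K/k$ is log-final at the center of $\nu$ in some projective model of $K/k$.
\end{theo}

We use two classical theorems without proof. One is Hironaka's resolution of singularities, which serves only to provide a regular point to start from. The other is the Abhyankar--Jung theorem. No result about foliations is assumed.

\sep

The hypothesis on $\nu$ means that its residue field is $k$ and that its value group $\Gamma$ is a subgroup of $\mathbb R$. A \emph{rational codimension one foliation} is a line $\mathcal F=K\omega\subset\Omega_{K/k}$ with $\omega\wedge d\omega=0$. Let $(\mathcal O,\mathfrak m)$ be the local ring of a regular $k$-rational point of a projective model, with regular parameters $(\x,\y)=(x_1,\dots,x_r,y_1,\dots,y_m)$. Choose a generator
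$$
\omega=\sum_{i=1}^r a_i\frac{dx_i}{x_i}+\sum_{j=1}^m b_j\,dy_j
$$
of $\mathcal F$ whose coefficients lie in $\mathcal O$ and have no common factor. The foliation is \emph{$\x$-log-final} if
\begin{equation}\label{eq:final}
a_i\notin(\x)+\mathfrak m^2\quad\text{for some } i\ .
\end{equation}
This gathers the two cases of \cite{FD}: \emph{log-elementary} if some $a_i$ is a unit, and \emph{log-canonical} otherwise. The foliation is \emph{log-final} if \eqref{eq:final} holds for some choice of $(\x,\y)$.

\sep

Local uniformization of varieties in characteristic zero is due to Zariski \cite{Zar}, and global resolution to Hironaka \cite{Hir}. For codimension one foliations, global reduction of singularities was obtained by Seidenberg \cite{Sei} in dimension two and by Cano \cite{Can} in dimension three. For foliations by curves, see Cano, Roche and Spivakovsky \cite{CRS} in dimension three, and the recent work of Guo, Hou and Xie \cite[Appendix C]{GHX}.

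The closest works to ours are \cite{FD} and the subsequent paper of Cano and Fern\'andez-Duque \cite{CFD}, which contain the proofs of Theorem \ref{th:I} known to us. Both expand $\omega$ in powers of one variable and draw a Newton polygon. The coefficients of this expansion are not integrable, so a long preparation of the polygon is needed. It is followed by an analysis of the resonances that can keep the critical height of the polygon from dropping. Our proof needs neither of these two steps.

We also obtain the more precise form of the theorem given in \cite{FD}, which specifies the transformations. The terms in it are recalled in Section \ref{se:models}.

\begin{theo}\label{th:II}
Let $\A$ be a parameterized regular local model for $K/k,\nu$, and let $\mathcal F$ be a rational codimension one foliation. There is a nested transformation $\A\to\B$ such that $\mathcal F$ is $\x$-log-final in $\B$, where $\x$ are the independent variables of $\B$.
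\end{theo}

In particular, all the blow-ups performed after $\A$ have centers of codimension two.

\sep

Let us describe the proof. We attach to each differential form a value $V(\omega)\in\mathbb R\cup\{\infty\}$ that depends on no model, and we distinguish two cases.

If $V(\omega)$ is finite, we show that $\omega$ is a multiple of a logarithmic form with constant coefficients, up to terms of higher value. This assertion is intrinsic, so it can be proved over the algebraic closure of $K$, where no ramification occurs. There we may take $\omega$ to be polynomial in one variable $z$, and it is enough to look at its last two significant derivatives with respect to $z$ (Section \ref{se:finite}).

If $V(\omega)$ is infinite, write $d\omega=\eta\wedge\omega$. Then $d\eta$ is divisible by $\omega$, so it has infinite value too. It follows that in every sufficiently high model $\omega$ is a twisted differential $\nabla Z$ of a function, with a relative precision that does not depend on the model. Zariski's algorithm applied to $Z$ then simplifies $\omega$ (Section \ref{se:infinite}).

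\sep

Several ingredients come from earlier work. Parameterized models and Puiseux's packages were introduced in \cite{CRS}. From \cite{FD} we take nested transformations, explicit values, the change of variable in Lemma \ref{le:poincare}, and the essential idea of carrying only an approximate integrability condition through the induction. A truncated Poincar\'e lemma already plays a role in \cite{CFD}. Section \ref{se:functions} is a form of Zariski's argument. The value $V$ is Temkin's K\"ahler seminorm \cite{Tem}, written additively. Approximating $z$ by elements of a smaller field goes back to Kaplansky \cite{Kap}, and Kedlaya \cite{Ked} uses an induction of this kind for flat connections. The iterated derivatives of $\omega$ form an approximate Godbillon--Vey sequence; finite sequences of this type are studied in \cite{CLLPT}.

\section{Transformations adapted to a valuation}\label{se:models}

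\subsection{Parameterized regular local models}

Put $r=\dim_{\mathbb Q}\Gamma\otimes\mathbb Q$ and $m=\operatorname{tr.deg}(K/k)-r$. A \emph{parameterized regular local model}, or simply a \emph{model}, is a pair $\A=(\mathcal O,(\x,\y))$. Here $\mathcal O$ is the local ring of the center of $\nu$ in a projective model, $\mathcal O$ is regular with parameters $(\x,\y)$, and $\nu(x_1),\dots,\nu(x_r)$ are linearly independent over $\mathbb Q$. The $x_i$ are the \emph{independent variables}.

By \cite{Hir}, any projective model can be blown up into a non-singular one in which finitely many given functions have their zeros and poles on a simple normal crossings divisor. Apply this to $r$ functions with independent values. At the center of $\nu$ they become units times Laurent monomials in a regular system of parameters, so $r$ of the parameters have independent values. Thus models exist, and Theorem \ref{th:II} implies Theorem \ref{th:I}.

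We blow up only centers of the form $x_i=x_l=0$ or $x_i=y_j=0$; in the projective model this means blowing up their closure. If the two variables have different values, the one of larger value is replaced by its quotient by the other. If $\nu(x_i)=\nu(y_j)$, then $y_j$ is replaced by $y_j/x_i-\xi$, where $\xi\in k^*$ is the residue of $y_j/x_i$. This is a blow-up \emph{with translation}.

\begin{defi}
A \emph{nested transformation} is a finite composition of operations of the following kinds.
\begin{itemize}
\item \emph{Independent blow-ups}, with center $x_i=x_l=0$.
\item \emph{Ordered changes} $y_j'=y_j-\psi$, where $\psi\in k[\x,y_1,\dots,y_{j-1}]$ and each monomial $\x^J\y^I$ of $\psi$ has $\nu(\x^J)\ge\nu(y_j)$.
\item \emph{Puiseux's packages} for a variable $y_j$. These are sequences of blow-ups involving only $\x$ and $y_j$, of which the last, and only the last, has a translation.
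\end{itemize}
\end{defi}

\begin{lem}\label{le:comb}
{\rm(a)} Finitely many Laurent monomials in $\x$ of non-negative value acquire non-negative exponents after suitable independent blow-ups.

{\rm(b)} Let $z=y_j$, and let $t=z^q/\x^p$ be the Laurent monomial of value zero with $q>0$ and coprime exponents. There is a Puiseux's package for $z$ whose new variable is $z'=t-\xi$, with $\xi\in k^*$. It turns each monomial in $\x,z$ into a monomial in $\x',t$.
\end{lem}

\begin{proof}
(a) Non-negative exponents stay non-negative, so consider a single monomial $\x^c$. If $c$ has entries of both signs, blow up $x_i=x_l=0$, where $c_i=\max c$ and $c_l=\min c$. One of these entries is replaced by $c_i+c_l$, which lies strictly between them. So either $\max c-\min c$ drops, or it stays the same and there are fewer extremal entries. Eventually all non-zero entries have the same sign, which is that of the value.

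(b) Make $p\ge0$ by (a). Then repeatedly blow up $x_i=z=0$, where $p_i$ is maximal, hence positive. As long as $p_i\ge q$ we have $\nu(z)\ge\nu(x_i)$. Then either $t=z/x_i$ and the blow-up has a translation, or $p_i$ is replaced by $p_i-q\ge0$. Once all entries of $p$ are less than $q$, the blow-up either makes $p_i$ negative or replaces $q$ by $q-p_i>0$. The former cannot happen more than $r$ times in a row. After the latter we start again with a smaller $q$. Since $q$ stays positive, the values of the $x_i$ stay independent.
\end{proof}

We always use these packages. A nested transformation does not change the field $k(\x,\y)$, and it satisfies
\begin{equation}\label{eq:x}
x_i=\x'^{\,C_i}\cdot\text{unit}\ ,
\end{equation}
where the $C_i$ are the rows of a non-singular matrix $C$ of non-negative integers.

When $m\ge1$ we write $z=y_m$ and $\yb=(y_1,\dots,y_{m-1})$. A \emph{base transformation} is a nested transformation that does not involve $z$, that is, a nested transformation for the field $k(\x,\yb)$. A \emph{preparation} is a composition of base transformations and ordered changes of $z$. It does not change the derivation $\partial/\partial z$. \emph{The package} will mean the Puiseux's package for $z$.

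\subsection{Explicit value and order}

Only finitely many monomials in $\x,\y$ have value below a given bound. Hence every $f\in\widehat{\mathcal O}=k[[\x,\y]]$ converges in the completion of $(K,\nu)$. We denote by $\nu(f)\le\infty$ the value of its sum. Summation is the identity on $\mathcal O$ and is compatible with nested transformations. It is injective on the series that are algebraic over $k(\x,\y)$, because a non-zero algebraic series divides a non-zero polynomial.

Let $\beta$ be a function or a form, with coefficients in $k[[\x,\y]][1/x_1\cdots x_r]$ in the basis given by the $dx_i/x_i$ and $dy_j$. We use three invariants.
\begin{itemize}
\item The \emph{explicit value} $\nu_\A(\beta)$ is the least $\nu(\x^J)$ over the monomials $\x^J\yb^Iz^l$ of the coefficients.
\item The \emph{weighted value} $w_\A(\beta)$ is the least $\nu(\x^Jz^l)$ over these monomials, when $dz$ is replaced by $dz/z$ in the basis.
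\item Let $\nu_\A(\beta)=\nu(\x^J)$, and denote by $f_J(\yb,z)$ the coefficient of $\x^J$ in a series $f$. The \emph{order} $\mu_\A(\beta)\le\infty$ is $\operatorname{ord}_z f_J(0,z)$ if $\beta$ is a function $f$. It is $\min_i\operatorname{ord}_z (a_i)_J(0,z)$ if $\beta=\sum a_i\,dx_i/x_i+\sum b_j\,dy_j$. For $m=0$ the order is $0$.
\end{itemize}
Both $\nu_\A$ and $w_\A$ are ultrametric, superadditive on products, and not lowered by $d$. We have $\nu_\A\le w_\A$, and $w_\A\le\nu$ on functions.

By Noetherianity and Lemma \ref{le:comb}(a), independent blow-ups make $\x^J$ divide all the coefficients of $\beta$. A function of order $0$ then becomes a monomial in $\x$ times a unit. A $1$-form of order at most $1$ becomes a monomial times a form that satisfies \eqref{eq:final}. So our goal is to reach order at most $1$.

For $f\in k[[\x,\y]]$, let $\In_\A(f)\in k[\x,z]$ be the sum of the terms of $f(\x,0,z)$ of value $w_\A(f)$. It may be zero.

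\begin{lem}\label{le:stab}
Let $\A\to\B$ be a nested transformation.

{\rm(a)} We have $\nu_\B(\beta)\ge\nu_\A(\beta)$.

{\rm(b)} If it is a preparation, then $w_\B(\beta)\ge w_\A(\beta)$. If moreover $\mu_\A(\beta)$ is finite, the order and the explicit value of $\beta$ do not change.

{\rm(c)} If it is the package, then $\nu_\B(\beta)\ge w_\A(\beta)$. If moreover $\In_\A(f)$ is non-zero, of degree $l$ in $z$, then $\nu_\B(f)=w_\A(f)$ and $\mu_\B(f)\le l$. Equality $\mu_\B(f)=l$ is possible only if $\In_\A(f)=c\,\x^J(z-\xi\x^p)^l$ with $c\in k^*$.
\end{lem}

\begin{proof}
Part (a) follows from \eqref{eq:x}.

A preparation expresses $\x,\yb$ as series in $\x',\yb'$ without constant term. It gives $z=z'+\psi(\x',\yb')$ with $\nu_\B(\psi)\ge\nu(z)$ and $\nu(z')\ge\nu(z)$. So $w_\B(z)$ and $w_\B(dz)$ are at least $\nu(z)$, which proves the inequality in (b). The series $f_J(0,z)$ is only multiplied by a non-zero constant. In the differential of any series, the coefficient of $dx'_i/x'_i$ lies in $(\x')$. Hence the vector $((a_i)_J(0,z))_i$ is only multiplied by a non-zero constant and by $C$.

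The package turns $\x^Jz^l$ into a power of the unit $t$ times the unique monomial in $\x'$ of the same value. This proves the inequality in (c). Write $\In_\A(f)=\x^{J_0}z^{l_0}Q(t)$, where $Q$ is a polynomial and $l_0\ge0$, so that $l=l_0+q\deg Q$. In $\B$, the coefficient of the monomial of value $w_\A(f)$, restricted to $\yb=0$, is $Q(z'+\xi)$ times a unit. Thus $\mu_\B(f)$ is the multiplicity of $\xi$ as a root of $Q$, and (c) follows.
\end{proof}

\section{Local Uniformization of functions}\label{se:functions}

\begin{prop}\label{pr:functions}
Let $f\in k[[\x,\y]]$ and $N\in\mathbb R$. There is a nested transformation $\A\to\B$ such that $\nu_\B(f)>N$, or $f$ is a monomial in the independent variables times a unit.
\end{prop}

Both alternatives persist under further transformations. If $\nu(f)$ is finite, the choice $N=\nu(f)$ forces the second one. The case $m=0$ was seen above, and we argue by induction on $m$. We state the inductive step separately, because it is used again in Section \ref{se:infinite}.

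\begin{lem}\label{le:step}
Let $m\ge1$, $f\in k[[\x,\y]]$ and $N\in\mathbb R$.

{\rm(a)} There is a base transformation $\A\to\B$ such that $w_\B(f)>N$ or $\In_\B(f)\ne0$.

{\rm(b)} If $1\le\mu_\A(f)<\infty$, there is a preparation $\A\to\B$ such that either $w_\B(f)>N$, or $\In_\B(f)\neq0$ and the package at $\B$ lowers the order of $f$.
\end{lem}

\begin{proof}
(a) Write $f=\sum f_lz^l$. Apply Proposition \ref{pr:functions} for $m-1$ to the finitely many $f_l$ with $l\nu(z)\le N$. If $w_\B(f)\le N$, this value is attained at a term $f_lz^l$ in which $f_l$ is a monomial times a unit.

(b) Put $\mu=\mu_\A(f)$. We may assume that $f=\x^Jg$, where $g\in k[[\x,\y]]$ and $g(0,0,z)$ has order $\mu$. This persists under preparations, with $g$ multiplied by a unit independent of $z$. Apply (a), and suppose that $w_\B(f)\le N$. Since $w_\B(f)\le\nu(\x^Jz^\mu)$, the degree of $\In_\B(f)$ is at most $\mu$. By Lemma \ref{le:stab}(c) we are done unless $\In_\B(f)=c\,\x^J(z-\xi\x^p)^\mu$. In that case the coefficient $g_{\mu-1}$ of $z^{\mu-1}$ in $g$ satisfies
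\begin{equation}\label{eq:bad}
\nu_\B(g_{\mu-1})=\nu(g_{\mu-1})=\nu(z)\le N\ .
\end{equation}
By the implicit function theorem, $\partial^{\mu-1}g/\partial z^{\mu-1}$ is a unit times $z-\varphi$, with $\varphi\in k[[\x,\yb]]$. Then $g_{\mu-1}$ is a unit times $\varphi$, so $\nu_\B(\varphi)=\nu(z)$. Let $\psi$ be a polynomial truncation of $\varphi$ with $\nu(\varphi-\psi)>N$, and perform the ordered change $z'=z-\psi$. The new $g_{\mu-1}$ is a unit times $\varphi-\psi$, so its value exceeds $N$. Now apply (a) again. This time \eqref{eq:bad} cannot hold.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:functions}]
If at some stage $w_\B(f)>N$, the package gives the first alternative. Otherwise, Lemma \ref{le:step}(a) followed by the package makes the order finite. Repeated use of Lemma \ref{le:step}(b) followed by the package brings it down to $0$.
\end{proof}

\section{The value of a differential form}

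\subsection{Dominant forms}

Extend $\nu$ to an algebraic closure $\bar K$ of $K$. The value group becomes $\Gamma\otimes\mathbb Q$, and the residue field becomes the algebraic closure $\bar k\subset\bar K$ of $k$.

\begin{defi}
The \emph{value} $V(\beta)$ of a $p$-form $\beta$ of $\bar K/k$ is the supremum of the real numbers $u$ such that $\beta$ is a finite sum of terms
$$
g\,\frac{df_1}{f_1}\wedge\dots\wedge\frac{df_p}{f_p}\ ,\qquad g,f_1,\dots,f_p\in\bar K^*\ ,\quad \nu(g)\ge u\ .
$$
\end{defi}

It is clear that $V$ is ultrametric, that it equals $\nu$ on functions, and that
$$
V(g\beta)=\nu(g)+V(\beta)\ ,\quad V(\alpha\wedge\beta)\ge V(\alpha)+V(\beta)\ ,\quad V(d\beta)\ge V(\beta)\ .
$$

\begin{defi}
A \emph{constant form} is a form $\sigma=\sum\lambda_i\,dx_i/x_i$ with $\lambda\in\bar k^r$. A $1$-form $\beta$ is \emph{dominant} if $V(\beta-g\sigma)>\nu(g)$ for some $g\in\bar K^*$ and some constant form $\sigma\neq0$.
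\end{defi}

Any $f\in\bar K^*$ can be written as $c\,\x^J(1+h)$, with $c\in\bar k^*$, $J\in\mathbb Q^r$ and $\nu(h)>0$. Therefore
\begin{equation}\label{eq:dlog}
\frac{df}{f}=\sum_i J_i\frac{dx_i}{x_i}+(\text{a form of positive value})\ ,\qquad\text{where }\nu(\x^J)=\nu(f)\ .
\end{equation}
In particular, being dominant does not depend on the model.

To compute $V$ in models, we use the following result. See \cite[Theorem 1.3 and the remark after it]{PR}.

\begin{theo*}[Abhyankar--Jung]
Let $P\in\bar k[[\x,\y]][T]$ be monic, and suppose that its discriminant is a monomial in $\x$ times a unit. Then $P$ splits over $\bar k[[\x^{1/e},\y]]$ for some $e\ge1$.
\end{theo*}

For a model $\B$ with parameters $(\x,\y)$, let $R_\B$ be the union of the rings $\bar k[[\x^{1/e},\y]][1/x_1\cdots x_r]$. The invariants $\nu_\B$, $w_\B$ and $\mu_\B$ extend to forms with coefficients in $R_\B$. Choose compatible roots of the $x_i$ in $\bar K$. Summation then identifies the algebraic elements of $R_\B$ with elements of $\bar K$. This identification commutes with $d$, since derivations extend uniquely to algebraic extensions. A form of $\bar K/k$ with coefficients in $R_\B$ clearly satisfies $\nu_\B(\beta)\le V(\beta)$.

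\begin{lem}\label{le:compute}
Take finitely many elements of $\bar K^*$, and finitely many forms $\beta$ with real numbers $u_\beta<V(\beta)$. From any model there is a nested transformation to a model $\B$ with the following properties. Each of the elements is a fractional monomial in $\x$ times a unit of some $\bar k[[\x^{1/e},\y]]$. Each $\beta$ has its coefficients in $R_\B$, and $\nu_\B(\beta)>u_\beta$.
\end{lem}

\begin{proof}
Given $f\in\bar K^*$, choose $0\neq a\in k[\x,\y]$ such that the minimal polynomial $P$ of $af$ over $k(\x,\y)$ has coefficients in $k[\x,\y]$. By Proposition \ref{pr:functions}, make $a$, $P(0)$ and the discriminant of $P$ monomials times units. Then $P$ splits over some $\bar k[[\x^{1/e},\y]]$. Its roots divide $P(0)$, so they are monomials times units, and one of them sums to $af$. Note that $\nu_\B(df/f)\ge0$. For a form $\beta$, apply this to all the functions in an expression which shows that $V(\beta)>u_\beta$.
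\end{proof}

By \eqref{eq:x}, a non-zero constant form $\sigma$ has explicit value $0$ and order $0$ in all later models. Hence $V(\sigma)=0$. Applying Lemma \ref{le:compute} to $g$ and $\beta-g\sigma$, we obtain:
\begin{equation}\label{eq:dom}
\begin{array}{c}
\text{a dominant form $\beta$ has finite value $V(\beta)=\nu(g)$, and after}\\
\text{a nested transformation it has order $0$ and explicit value $V(\beta)$.}
\end{array}
\end{equation}

\subsection{A twisted Poincar\'e lemma}

Take $\kappa\in\{0,1\}$ and a constant form $\sigma=\sum\lambda_i\,dx_i/x_i$ of a model $\A$, not both zero. Put
$$
\nabla\beta=\kappa\,d\beta-\sigma\wedge\beta\ .
$$
Let $\delta=\nu(\x^\lambda)$ if $\kappa=1$ and $\lambda\in\mathbb Q^r$, and let $\delta=-\infty$ otherwise.

\begin{lem}\label{le:poincare}
Let $\A\to\B$ be a nested transformation.

{\rm(a)} If $0\ne Z\in R_\B$ and $\nu_\B(Z)>\delta$, then $\nabla Z$ and $Z$ have the same explicit value and the same order.

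{\rm(b)} Every $1$-form $\beta$ with coefficients in $R_\B$ can be written as $\beta=\nabla Z+\tau+\rho$, with $Z\in R_\B$ and
$$
\nu_\B(Z)\ge\nu_\B(\beta)\ ,\qquad \nu_\B(\rho)\ge\nu_\B(\nabla\beta)\ ,\qquad w_\B(\rho)\ge w_\B(\nabla\beta)\ .
$$
Here $\tau=0$ if $\nu_\B(\beta)>\delta$, and $\tau$ is a constant form of $\B$ if $\nabla=d$. If $\lambda\in k^r$ and $\beta$ has coefficients in $k[[\x,\y]]$, then $Z\in k[[\x,\y]]$.
\end{lem}

\begin{proof}
By \eqref{eq:x}, in the parameters of $\B$ we have $\sigma=\sum\lambda'_i\,dx_i/x_i+dG$. Here $\lambda'=\lambda C$, and $G$ is a power series with $G(0)=0$. For $J\in\mathbb Q^r$, the equality $\kappa J=\lambda'$ implies $\nu(\x^J)=\delta$.

(a) Let $\x^JZ_J$ be the lowest term of $Z$. The coefficient of $\x^J\,dx_i/x_i$ in $\nabla Z$ is $(\kappa J_i-\lambda'_i)Z_J$, and $\kappa J\neq\lambda'$.

(b) If $\sigma\ne0$, choose $i$ with $\lambda'_i\neq0$ and replace $x_i$ by $x_i\exp(G/\lambda'_i)$. This formal change, used only in this proof, preserves $\nu_\B$ and $w_\B$. So we may assume that $G=0$.

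Grade the forms by their multidegree $(J,I)$ in $(\x,\y)$, giving $dy_j$ the same degree as $y_j$. In multidegree $(J,I)$, the operator $\nabla$ is the exterior product with
$$
\sigma_{J,I}=\sum_i(\kappa J_i-\lambda'_i)\frac{dx_i}{x_i}+\sum_j\kappa I_j\frac{dy_j}{y_j}\ .
$$
This form vanishes only if $\kappa=1$, $J=\lambda'$ and $I=0$. Let $\tau$ be the component of $\beta$ in that multidegree, if there is one, and put $H=0$ there. In every other multidegree, let $H$ be the contraction with a constant multiple of some $x_i\partial/\partial x_i$ or $y_j\partial/\partial y_j$ on which $\sigma_{J,I}$ takes the value $1$. Then $\beta=\nabla H\beta+\tau+H\nabla\beta$. Since $H$ preserves multidegrees, we can take $Z=H\beta$ and $\rho=H\nabla\beta$.
\end{proof}

\begin{lem}\label{le:closed}
Let $\beta$ be a $1$-form of $\bar K/k$ of finite value. If $V(\nabla\beta)>V(\beta)$, then $\beta$ is dominant.
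\end{lem}

\begin{proof}
If $\delta\ne-\infty$, then $\nabla\beta=\x^\lambda d(\x^{-\lambda}\beta)$, and we replace $\beta$ by $\x^{-\lambda}\beta$ and $\nabla$ by $d$. So either $\delta=-\infty$ or $\nabla=d$.

Put $s=V(\beta)$. By Lemma \ref{le:compute}, choose $\B$ such that $\beta$ has coefficients in $R_\B$ and $\nu_\B(\nabla\beta)>s$. Write $\beta=\nabla Z+\tau+\rho$. Let $Z_0\in\bar K$ be the sum of the finitely many terms of $Z$ of value at most $s$. In the basis $dx_i/x_i$, $dy_j/y_j$, the form
$$
\beta-\nabla Z_0-\tau=\nabla(Z-Z_0)+\rho
$$
involves only monomials of value greater than $s$, so its value exceeds $s$. Hence $\nabla Z_0+\tau$ has value $s$, and it suffices to show that it is dominant.

If $\delta=-\infty$, then $\tau=0$, and $\nabla Z_0=Z_0(\kappa\,dZ_0/Z_0-\sigma)$ is dominant by \eqref{eq:dlog}. If $\nabla=d$, subtract a constant from $Z_0$ so that $\nu(Z_0)\ne0$. By \eqref{eq:dlog}, $dZ_0$ is zero or dominant of non-zero value, while $\tau$ is zero or dominant of value $0$. So their sum is dominant.
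\end{proof}

\section{Forms of finite value}\label{se:finite}

\begin{prop}\label{pr:finite}
Let $\omega$ be a $1$-form of $\bar K/k$ of finite value $s$. If $V(\omega\wedge d\omega)>2s$, then $\omega$ is dominant.
\end{prop}

We argue by induction on $m$. For $m=0$ every non-zero form $\sum a_i\,dx_i/x_i$ is dominant: take for $g$ a coefficient of least value.

Let $m\ge1$. Adding to $\omega$ a form of value greater than $s$ affects neither the hypothesis nor the conclusion. Pass to a model in which $\omega$ has coefficients in $R_\B$, and delete from them the monomials of value greater than $s$. Then $\omega$ is a polynomial form in $z$ over the algebraic closure $E\subset\bar K$ of $k(\x,\yb)$.

Let $V_E$ be the value of forms of $E/k$, defined using only functions of $E$. We have $V_E\le V$, and by induction the proposition holds for $E$ and $V_E$.

\subsection{Elimination of the last variable}

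Put
$$
\gamma=\sup\{\nu(z-\varphi)\ :\ \varphi\in E\}\le\infty\ .
$$
The fields $E$ and $\bar K$ have the same value group and the same residue field. So every non-zero element of $\bar K$ agrees with an element of $E$ up to an error of higher value. In particular, the supremum is not attained. We say that a property holds \emph{for $\varphi$ near $z$} if it holds whenever $\nu(z-\varphi)$ is close enough to $\gamma$.

Let $D=\partial/\partial z$, let $\iota$ be the contraction with $D$, and let $\Lie=\iota d+d\iota$ be the Lie derivative. Denote by $\alpha_\varphi$ the pull-back of a form $\alpha$ under the substitution $z=\varphi$.

\begin{lem}\label{le:z}
Let $\alpha$ be a form of $E(z)/k$.

{\rm(a)} If $V(\alpha)>u$, then $V_E(\alpha_\varphi)>u$ for $\varphi$ near $z$.

{\rm(b)} If $\gamma<\infty$, then $V(\iota\alpha)\ge V(\alpha)-\gamma$ and $V(\Lie\alpha)\ge V(\alpha)-\gamma$. The second inequality is strict if $\alpha$ is a non-zero function or a dominant $1$-form.
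\end{lem}

\begin{proof}
Any $f\in E(z)^*$ is a product $c\prod(z-\varphi_i)^{\pm1}$ with $c,\varphi_i\in E$, and $\nu(z-\varphi_i)<\gamma$. Hence $\nu(f(\varphi))=\nu(f)$ for $\varphi$ near $z$. Moreover $Df/f=\sum\pm1/(z-\varphi_i)$ has value greater than $-\gamma$.

Let $u<V(\alpha)$, and choose by Lemma \ref{le:compute} a model in which $\alpha$ has explicit value greater than $u$. Its parameters lie in $k(\x,\y)\subset E(z)$. Writing $\alpha$ in their logarithmic differentials, we express it as a sum of terms $g\,df_1/f_1\wedge\dots\wedge df_p/f_p$ with $g,f_i\in E(z)^*$ and $\nu(g)>u$. Applied to each term, the previous paragraph gives (a) and the inequality for $\iota$. The inequality for $\Lie$ follows, and we have already seen that it is strict for functions.

If $\alpha$ is dominant, write $\alpha=g\sigma+\alpha'$ with $V(\alpha')>V(\alpha)$. We may take $g\in E$, and then $\Lie\alpha=\Lie\alpha'$.
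\end{proof}

\begin{lem}\label{le:descent}
Let $\beta$ be a $1$-form, polynomial in $z$ over $E$, with finite value $u$ and $V(\beta\wedge d\beta)>2u$. Suppose that $\gamma=\infty$, or that both $\iota\beta$ and $\Lie\beta$ have value greater than $u-\gamma$. Then $\beta$ is dominant.
\end{lem}

\begin{proof}
Taylor's formula gives the finite sum
$$
\beta_\varphi=\sum_{l\ge0}\frac{(\varphi-z)^l}{l!}\Big(\Lie^l\beta+D^l(\iota\beta)\,d(\varphi-z)\Big)\ .
$$
For $\varphi$ near $z$, every term other than $\beta$ has value greater than $u$. This is clear if $\gamma=\infty$. Otherwise it holds because Lemma \ref{le:z}(b) gives $V(\Lie^l\beta)>u-l\gamma$ for $l\ge1$, and $\nu(D^l\iota\beta)>u-(l+1)\gamma$ for $l\ge0$.

Thus $V(\beta-\beta_\varphi)>u$, and $V_E(\beta_\varphi)\le V(\beta_\varphi)=u$. By Lemma \ref{le:z}(a) we also have $V_E(\beta_\varphi\wedge d\beta_\varphi)>2u$. By induction $\beta_\varphi$ is dominant, and hence so is $\beta$.
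\end{proof}

\subsection{End of the proof of Proposition \ref{pr:finite}}

By Lemma \ref{le:descent} we may assume that $\gamma<\infty$. Put $b=\iota\omega$ and $\omega_l=\Lie^l\omega$. Give $b$ the \emph{weight} $s-\gamma$, and $\omega_l$ the weight $s-l\gamma$. Weights add under products, are kept by $d$, and drop by $\gamma$ under $\iota$ and $\Lie$. By Lemma \ref{le:z}(b), the value of each expression is at least its weight.

For two expressions of the same weight, write $\alpha\equiv\alpha'$ if $V(\alpha-\alpha')$ exceeds that weight. All the above operations preserve congruences, and $Db\equiv0$ by Lemma \ref{le:z}(b). The hypothesis reads $\omega\wedge d\omega\equiv0$. Contracting it with $D$, we get
\begin{equation}\label{eq:gv}
b\,d\omega-db\wedge\omega\equiv\omega\wedge\omega_1\ .
\end{equation}

Since $\omega$ is polynomial in $z$, there is a largest $\chi\ge0$ with $\omega_\chi\not\equiv0$. Applying $\Lie^{2\chi}$ to $\omega\wedge d\omega\equiv0$ gives $\omega_\chi\wedge d\omega_\chi\equiv0$. Moreover $\Lie\omega_\chi\equiv0$ and $\iota\omega_\chi=D^\chi b$. By Lemma \ref{le:descent}, $\omega_\chi$ is dominant if $\chi\ge1$ or $b\equiv0$. This settles the case $\chi=0$, $b\equiv0$. For $\chi\ge1$ it gives
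$$
\omega_\chi\equiv g\sigma\ ,\qquad g\in E\ ,\quad\nu(g)=s-\chi\gamma\ ,
$$
where $\sigma$ is a non-zero constant form.

\paragraph{The case $\chi\le1$.} If $b\equiv0$, then $\chi=1$, and \eqref{eq:gv} gives $V(\sigma\wedge\omega)>s$. If $b\not\equiv0$, then $\nu(b)=s-\gamma$. Hence $(db-\omega_1)/b$ is the sum of a constant form $\sigma'$ and a form of positive value, and \eqref{eq:gv} gives $V(d\omega-\sigma'\wedge\omega)>s$. In both cases $\omega$ is dominant by Lemma \ref{le:closed}.

\paragraph{The case $\chi\ge2$.} We show that this case does not occur. Applying $\Lie^{2\chi-2}$ to \eqref{eq:gv} gives
$$
b\,d\omega_{2\chi-2}-db\wedge\omega_{2\chi-2}\equiv c\,\omega_{\chi-1}\wedge\omega_\chi\ ,\qquad c=\binom{2\chi-2}{\chi-1}-\binom{2\chi-2}{\chi}\neq0\ .
$$
The left side is congruent to $\zeta\wedge\omega_\chi$, where $\zeta=0$ if $\chi\ge3$, and $\zeta=b\,dg/g-db$ if $\chi=2$. In both cases $\Lie\zeta\equiv0$.

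So $\beta=c\,\omega_{\chi-1}-\zeta$ satisfies $\sigma\wedge\beta\equiv0$. By Lemma \ref{le:closed}, either $\beta\equiv0$ or $\beta$ is dominant. Either way $\Lie\beta\equiv0$, by Lemma \ref{le:z}(b). But $\Lie\beta\equiv c\,\omega_\chi\not\equiv0$, a contradiction.\qed

\section{Forms of infinite value}\label{se:infinite}

Non-zero forms of infinite value exist only if $m\ge1$, because for $m=0$ all non-zero $1$-forms are dominant.

\begin{prop}\label{pr:infinite}
Let $\omega\ne0$ be an integrable $1$-form with $V(\omega)=\infty$, whose coefficients are algebraic series in $k[[\x,\y]]$. After a nested transformation, either $\omega$ has order at most $1$, or its coefficient $b$ of $dz$ is zero.
\end{prop}

Throughout the proof we assume that $b\neq0$ in every model we reach. Then $\nu(b)$ is finite, since $b$ is algebraic.

\subsection{Approximation by the differential of a function}

By integrability, $d\omega=\eta\wedge\omega$, where $\eta=-\iota(d\omega)/b$ and $\iota$ is the contraction with $\partial/\partial z$. Fix this $\eta$. After making its denominator a monomial times a unit, $\eta$ has coefficients in $k[[\x,\y]][1/x_1\cdots x_r]$.

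Differentiating, we get $d\eta\wedge\omega=0$. Hence $d\eta$ is the exterior product of $\omega$ with a $1$-form, and $V(d\eta)=\infty$. By Lemma \ref{le:closed}, $\eta$ is dominant or has infinite value. We claim that in a suitable model
$$
h\eta=\sigma+\theta\ ,\qquad V(\theta)>0\ ,
$$
where $\sigma$ is a constant form with coefficients in $k$, $h$ is a Laurent monomial in $\x$, and either $h=1$, or $\nu(h)>0$ and $\sigma\ne0$. If $V(\eta)>0$, take $h=1$ and $\sigma=0$. Otherwise use \eqref{eq:dom}. Let $h^{-1}$ be the lowest monomial in $\x$ of $\eta$, and form $\sigma$ with the constant terms of the coefficients of the $dx_i/x_i$ in $h\eta$.

Put $\kappa=1$ if $h=1$, and $\kappa=0$ otherwise. The operator $\nabla$ defined by $\kappa$ and $\sigma$ satisfies
$$
\nabla\omega=\theta\wedge\omega+(\kappa-h)\,d\omega\ .
$$
By Lemma \ref{le:compute} we reach a model in which $\omega$ has explicit value greater than $\delta$, while $\theta$ and $\kappa-h$ have explicit value at least some $\epsilon>0$. These inequalities persist. So in \emph{every} later model $\B$, Lemma \ref{le:poincare}(b) provides a series $Z\in k[[\x,\y]]$, depending on $\B$, with $\nu_\B(Z)>\delta$ and
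\begin{equation}\label{eq:gap}
\omega=\nabla Z+\rho\ ,\qquad\nu_\B(\rho)\ge\nu_\B(\omega)+\epsilon\ ,\qquad w_\B(\rho)\ge w_\B(\omega)+\epsilon\ .
\end{equation}
By Lemma \ref{le:poincare}(a), $Z$ and $\omega$ have the same explicit value and the same order in $\B$.

\subsection{Lowering the order}

Let $\A$ be the model just reached or a later one, and suppose that $\mu=\mu_\A(\omega)$ satisfies $2\le\mu\le\infty$. To prove Proposition \ref{pr:infinite}, it is enough to reach a model in which the order is less than $\mu$.

Let $\mathcal T$ be either the class of base transformations or the class of preparations. Suppose that
$$
s=\sup\{w_\B(\omega)\ :\ \A\to\B\text{ in }\mathcal T\}
$$
is finite. This always holds for base transformations, since they fix $b$ and $z$, and
\begin{equation}\label{eq:bound}
w_\B(\omega)\le\nu(b)+\nu(z)\ .
\end{equation}
Choose $\A\to\B$ in $\mathcal T$ with $w_\B(\omega)>s-\epsilon$, and take $Z$ and $\rho$ as in \eqref{eq:gap}. For any $\B\to\Cc$ in $\mathcal T$ we have $w_\Cc(\rho)>s\ge w_\Cc(\omega)$. Therefore
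$$
w_\Cc(Z)\le w_\Cc(\nabla Z)\le s\ .
$$
Now apply Lemma \ref{le:step} to $Z$ with $N=s$. We use part (a) if $\mathcal T$ consists of base transformations, and part (b) otherwise. It yields $\B\to\Cc$ in $\mathcal T$ with $\In_\Cc(Z)\ne0$. After the package $\Cc\to\mathcal D$, Lemma \ref{le:stab} gives
$$
\delta<\nu_{\mathcal D}(Z)\le s<\nu_{\mathcal D}(\rho)\ .
$$
Hence $\mu_{\mathcal D}(\omega)=\mu_{\mathcal D}(Z)$, by Lemma \ref{le:poincare}(a). It remains to choose $\mathcal T$ so that $\mu_{\mathcal D}(Z)<\mu$.

\paragraph{The case $\mu=\infty$.} Use base transformations. Then $\mu_{\mathcal D}(Z)$ is finite, by Lemma \ref{le:stab}(c).

\paragraph{The case where $\mu<\infty$ and $\nu(z)$ is bounded under preparations.} Use preparations. They preserve the order and the explicit value of $\omega$, so $w_\B(\omega)\le\nu_\A(\omega)+\mu\,\nu(z)$, where $z$ is the last variable of $\B$. Thus $s$ is finite. Since $Z$ has order $\mu$ in $\B$, Lemma \ref{le:step}(b) applies and gives $\mu_{\mathcal D}(Z)<\mu$.

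\paragraph{The case where $\mu<\infty$ and $\nu(z)$ is unbounded under preparations.} Preparations fix $b$, $\mu$ and the explicit value of $\omega$. Since $\mu\ge2$, after one of them we may assume that
$$
\nu(b)+\nu(z)<\nu_\A(\omega)+\mu\,\nu(z)\ .
$$
Now use base transformations. We have $\nu_\Cc(Z)\ge\nu_\A(\omega)$, so \eqref{eq:bound} gives
$$
w_\Cc(Z)\le s<\nu_\Cc(Z)+\mu\,\nu(z)\ .
$$
Hence $\In_\Cc(Z)$ has degree less than $\mu$ in $z$, and $\mu_{\mathcal D}(Z)<\mu$ by Lemma \ref{le:stab}(c).\qed

\section{Proof of the main Theorem}

We prove the following statement by induction on $m$.

\begin{quote}
Let $\omega\neq0$ be an integrable $1$-form whose coefficients are algebraic series in $k[[\x,\y]]$. After a nested transformation, $\omega$ is proportional to a form $\omega'$ of the same kind that satisfies \eqref{eq:final}.
\end{quote}

If $V(\omega)$ is finite, which is always so when $m=0$, then $\omega$ is dominant by Proposition \ref{pr:finite}. By \eqref{eq:dom} it reaches order $0$. If $V(\omega)$ is infinite, then by Proposition \ref{pr:infinite} it reaches order at most $1$, or a model with $b=0$. We saw in Section \ref{se:models} that order at most $1$ gives the conclusion.

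Suppose that $b=0$. Contracting $\omega\wedge d\omega=0$ with $\partial/\partial z$ gives $\omega\wedge\Lie\omega=0$, so the ratios of the coefficients of $\omega$ do not depend on $z$. Hence $\omega$ is proportional to the first non-zero coefficient of its expansion in powers of $z$. That coefficient is therefore an integrable form in the variables $\x,\yb$, with algebraic coefficients. By induction, a base transformation gives the conclusion.

Finally, apply the statement to a generator of $\mathcal F$ with coefficients in the local ring of $\A$. Let $\B=(\mathcal O,(\x,\y))$ be the resulting model, and let $\omega_0$ be a generator of $\mathcal F$ with coprime coefficients in $\mathcal O$. These coefficients remain coprime in $\widehat{\mathcal O}$, because completion preserves the height of an ideal. Thus $\omega'=g\,\omega_0$ with $g\in\widehat{\mathcal O}$. If the coefficients $a_i$ of $\omega_0$ all lay in the ideal $(\x)+\mathfrak m^2$, those of $\omega'$ would lie in its completion. So $\omega_0$ satisfies \eqref{eq:final}, and $\mathcal F$ is $\x$-log-final in $\B$. This proves Theorem \ref{th:II}, and with it Theorem \ref{th:I}.\qed

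\end{document}
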